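\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\as}{\alpha_s}
\newcommand{\V}{{\cal V}}
\newcommand{\E}{{\cal E}}
\newcommand{\Cas}{{\cal C}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}
\begin{frontmatter}

\title{High energy pA collisions at finite $N_c$: a lower bound on the growth of the saturation scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that fixed coupling JIMWLK evolution with any number of colors saturates the dipole amplitudes up to momenta which grow as a power of energy. For $N_c=3$ the saturation exponent exceeds $2.6\,\as N_c/\pi$, and at $N_c\to\infty$ our bound tends to the Balitsky-Kovchegov value. Suppression of forward gluon production in pA collisions follows without the large-$N_c$ or Gaussian approximation.
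\end{abstract}

\end{frontmatter}

\section{Introduction: gluon saturation beyond the large-$N_c$ limit}

The saturation approach to pA collisions, reviewed in \cite{Tuchin}, combines two results. The first expresses the inclusive gluon spectrum through the scattering amplitude $N_G$ of a gluon dipole \cite{KT}. The second is the Balitsky-Kovchegov (BK) equation \cite{BK} for the quark dipole amplitude $N$, supplemented by $N_G=2N-N^2$. Together they predict suppression of the nuclear modification factor at forward rapidity \cite{supp}. The prediction rests on the growth of the saturation scale. In terms of $t=\as N_cY/\pi$, with $Y$ the rapidity, the BK equation gives \cite{IIM,MP}
\beq
\ln Q_s^2\simeq v_\infty t\,,\qquad v_\infty=\min_{0<\gamma<1}\frac{\chi(\gamma)}{\gamma}=4.88\ldots
\eeq
Here $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$, and the minimum is at $\gamma_c=0.627\ldots$

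The second ingredient requires $N_c\to\infty$. At finite $N_c$ one has to use the JIMWLK equation \cite{JIMWLK}, which does not close on dipoles (see \cite{Iancu} for a recent review). Lattice solutions over a finite rapidity range find an evolution $3$--$5\%$ slower than BK \cite{num}. Analytic treatments of the front use the Gaussian truncation \cite{num,GA}. This truncation is inaccurate for correlators which start with four exchanged gluons \cite{LT}, and the nonlinear term of the dipole equation is such a correlator. In zero-dimensional Pomeron models, $1/N_c$ corrections have even been found to destroy saturation \cite{Levin}. We are not aware of any derivation of a power-like growth of $Q_s$ from the untruncated equation. Growth of the mean amplitude in the BFKL regime does not settle the question, since a mean can be dominated by rare fields.

In this paper we give such a derivation. Let $V_x$ and $U_x$ be the fundamental and adjoint Wilson lines, let $D=N_c^2-1$, and put
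\beq
n_{xy}=1-\frac1D\tr U_x^TU_y\,,\qquad N_G(r,t)=\langle n_{xy}\rangle=1-\int F_t(d^2q)\,e^{iq\cdot r}\,,
\eeq
where $r=x-y$. The probability measure $F_t$ describes the transverse momentum which a gluon acquires in the target. We take the initial ensemble to be homogeneous and isotropic, and assume that

(i) $N(r,0)\le Cr^{2\gamma_0}$ for some $\gamma_0>\gamma_c$;

(ii) for some $\theta_0>0$, $\langle n_{xy}^{-\theta_0}\rangle$ is bounded at $t=0$ when $|x-y|$ lies in some interval.

The second condition excludes trivial fields, which do not evolve. Both hold in the McLerran-Venugopalan model \cite{MV}. There $N=O(r^2\ln(1/r))$, and $V_x^\dagger V_y$ is distributed as a Brownian motion on $SU(N_c)$ at a positive time, so it has a bounded density.

Our result is the following. For $N_c\ge2$ define
\beq\label{vN}
v_{N_c}=\min_{0<\gamma<1}\frac{\chi_{N_c}(\gamma)}{\gamma}\,,\qquad
\chi_{N_c}(\gamma)=\Big(1-\frac1{N_c}\Big)\chi(\gamma)-\frac{7}{6N_c}\,.
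\eeq
{\it For every $0<v<v_{N_c}$ and all large $T$,}
\beq\label{main}
\int_T^{T+1}\!dt\,F_t\big(q^2\le e^{vt}\big)\le \frac{C}{T^{1/5}}\,,\qquad
\int_T^{T+1}\!dt\sup_{r^2\ge e^{-vt}}|1-N_G(r,t)|\le \frac{C}{T^{1/5}}\,,
\eeq
{\it and the same holds for the quark dipole.} Thus, on average over a unit rapidity bin, all dipoles with $r^2\ge e^{-vt}$ become black. The inequality $\chi(\gamma)\ge4\ln2+14\zeta(3)(\gamma-\frac12)^2$ gives
\beq
v_2>1.47\,,\qquad v_3>2.61\,,
\eeq
while $v_{N_c}=v_\infty-O(1/N_c)$. The usual BFKL estimate, Eq.~(\ref{upper}) below, shows that the saturation exponent cannot exceed $v_\infty$. The exponent therefore tends to the BK value even if $Y\to\infty$ is taken before $N_c\to\infty$.

We work in the leading logarithmic approximation at fixed coupling. As is customary, we take the continuum evolution and its It\^o calculus as given. No further approximation is made. Lengths are measured in a fixed unit, and $C$ denotes constants which may depend on $N_c$, $v$ and the initial ensemble, but not on the rapidity or the field configuration.

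\section{Quantum evolution of Wilson lines}

For matrices in a given representation we write $(X,X')={\rm Re}\,\tr X^\dagger X'/\tr1$ and $\|X\|^2=(X,X)$, so that $n_{xy}=\frac12\|U_x-U_y\|^2$. With anti-Hermitian generators $T^a$ define
\beq
A_z^aX=XT^a-U_zT^aU_z^\dagger X\,,\qquad \Cas_z=-A_z^aA_z^a\,.
\eeq
The Langevin form of the JIMWLK equation \cite{Lang} then reads
\beq\label{lang}
dU_x=\frac1{\sqrt{\pi N_c}}\int d^2z\,K^\mu_{xz}\,A_z^aU_x\,d\xi^a_\mu(z)-\frac{dt}{2\pi N_c}\int d^2z\,K_{xz}^2\,\Cas_zU_x\,,
\eeq
where $K_{xz}=(x-z)/(x-z)^2$ and $d\xi$ is a unit white noise. The same equation holds for $V_x$. For an observable $O$ we denote by $LO$ its drift and by $\Gamma(O)$ its variance per unit $t$. It\^o's formula is $L\Phi(O)=\Phi'LO+\frac12\Phi''\,\Gamma(O)$.

The operator $\Cas_z$ is the Casimir operator acting on $U_z^\dagger X$. It vanishes only on multiples of $U_z$, and its next eigenvalue is the adjoint one, $N_c$. If $\Pi_z$ projects out $U_z$, we have
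\beq\label{cas}
\Cas_z\ge N_c\Pi_z\,,\qquad \Cas_zU_x=N_c(U_x-U_z)+O(n_{xz})\,.
\eeq
The second relation holds because $U_z^\dagger U_x-1$ lies in the Lie algebra up to terms of second order. For quarks $\Cas_z=N_c\Pi_z$.

Equation (\ref{lang}) gives the first equation of the Balitsky hierarchy,
\beq\label{bal}
Ln_{xy}=\frac1{2\pi N_c}\int d^2z\,\frac{(x-y)^2}{(x-z)^2(y-z)^2}\,\big(U_x-U_z,\Cas_z(U_y-U_z)\big)\,.
\eeq
It becomes the BFKL equation if $\Cas_z$ is replaced by $N_c$. After division by $(x-y)^2$ the kernel factorizes, as in the momentum space form of the BK equation \cite{BK}. Integrating with a positive definite kernel $P(x,y)$ then produces a positive quadratic form.

Take quarks and $P=|x-y|^{-2\gamma}$ with $0<\gamma\le\gamma_c$. Replacing $\Pi_z$ by $1$ increases the form, so $I_\gamma=\int d^2r\,N/r^{2+2\gamma}$ obeys $\partial_tI_\gamma\le\chi(\gamma)I_\gamma$. This integral is proportional to the mean of $q^{2\gamma}$, whence $N\le Cr^{2\gamma}I_\gamma$. The identity $\tr U=|\tr V|^2-1$ gives $N_G\le\frac83N$. Hence
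\beq\label{upper}
N,\,N_G\le C\big(r^2e^{v_\infty t}\big)^{\gamma_c}\,,\qquad \int \frac{d^2r}{r^{5/2}}\,(N+N_G)\le Ce^{\chi(1/4)t}\,.
\eeq
The second estimate will control very short distances.

\section{Growth and fluctuations of weak fields}

We first find a local measure of the gluon field whose fluctuations are too weak to stop its growth. To probe the neighborhood of a point $b$ with resolution $R$, project the plane stereographically onto the unit sphere. The normalized area element and the half-chord are
\beq
d\omega_x=\frac{R^2\,d^2x}{\pi[R^2+(x-b)^2]^2}\,,\qquad d_{xy}^2=\frac{R^2(x-y)^2}{[R^2+(x-b)^2][R^2+(y-b)^2]}\,.
\eeq
All our observables are invariant under global left and right color rotations, so a term independent of $x$ may be added to $K_{xz}$. By conformal invariance we may then replace $d^2z$ in the evolution by $4\pi\,d\omega_z$, and $K_{xz}$ by $k_{xz}=\nabla_z\ln d_{xz}$ (cf.\ \cite{HU}). Here
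\[
|k_{xz}|^2=\frac{1-d_{xz}^2}{4d_{xz}^2}\,,\qquad \int d\omega_x\,k_{xz}f_x=\tfrac12\nabla\Delta^{-1}f\,,
\]
where $\Delta^{-1}$ is the inverse Laplacian of the sphere with the constant mode omitted. We write $\|\cdot\|_p$ for the $L^p(d\omega)$ norm. Since $|k|\in L^{4/3}$, Young's inequality shows that convolution with $|k|$ maps $L^{4/3}$ to $L^2$, and $L^2$ to $L^4$.

Expand $U$ in spherical harmonics, and let $E_\ell$ be the squared $L^2$ norm of its part of degree $\ell$. Let $h_i(x)$, $i=1,2,3$, be the Cartesian coordinates on the sphere, and $e_i=\sqrt3\int d\omega\,h_iU$. Our measure of the field is $E=E_1=\sum_i\|e_i\|^2$. We also need
\begin{align}
\V&=\sum_{\ell\ge1}E_\ell=\int d\omega_xd\omega_y\,n_{xy}\,,\qquad W=\int d\omega_xd\omega_y\,\frac{n_{xy}}{d_{xy}^2}\,,\nonumber\\
B&=\frac32\sum_{\ell\ge2}\frac{\ell(\ell+1)}{\ell(\ell+1)-2}\,E_\ell\,.
\end{align}
Clearly $E\le\V\le\min(1,W,E+B)$. We shall show that for {\it every} field configuration
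\begin{align}
LE&=B-\tfrac16E+O(\V^{1/6}W)\,,\label{drift}\\
\Gamma(E)&\le\frac2{N_c}E(B+E)+CE\,\V^{7/6}\,.\label{noise}
\end{align}

Since $\int d\omega_xd\omega_y\|U_x-U_y\|^2=2\V$, a global rotation makes $\delta=U-1$ satisfy $\|\delta\|_2^2\le2\V$. As $\|\delta_x\|\le2$, also $\|\delta\|_4\le C\V^{1/4}$ and $\|\delta\|_{8/3}^2\le C\V^{3/4}$.

Consider the $dt$ term in (\ref{lang}). One has $\int d\omega_z|k_{xz}|^2[h_i(x)-h_i(z)]=h_i(x)/4$. By (\ref{cas}), this term contributes $-E+O(\sqrt E\,W)$ to $LE$.

In the noise term we use the exact identity $\xi^aA^a_zU_x=\ad[(U_x-U_z)\xi]\,U_x$, where $\ad w=w^aT^a$. Replace the last factor $U_x$ by $1$. This changes the coefficient of $d\xi(z)$ in $de_i$ by at most $C\int d\omega_x|k_{xz}|(\|\delta_x\|+\|\delta_z\|)\|\delta_x\|$, whose $L^2$ norm is $O(\V^{3/4})$. Up to this error the noise in $de_i$ is $\sqrt{3/(4N_c)}\int d\omega\,\ad(m_{i\mu}[\delta]\,d\xi_\mu)$, where
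\beq\label{m}
m_i[f]=4\int d\omega_x\,h_i(x)k_{xz}(f_x-f_z)=f\,\nabla h_i+2\nabla\Delta^{-1}(h_if)\,.
\eeq
Define color vectors $\hat e_i$ by $(e_i,\ad w)=\sqrt{N_c/D}\,\hat e_i\cdot w$. Because $\|\ad w\|^2=N_c|w|^2/D$, they obey $\sum_i|\hat e_i|^2\le E$. We obtain
\begin{align}
LE&=\tfrac34\sum_i\|m_i[\delta]\|_2^2-E+O(\V^{5/4}+\sqrt E\,W)\,,\label{d1}\\
\Gamma(E)&=\frac3D\int d\omega\,|\Xi[\delta]|^2+O(E\,\V^{5/4})\,,\qquad \Xi[f]=\sum_im_i[f]^T\hat e_i\,.\label{n1}
\end{align}

The form $\sum_i\|m_i[f]\|_2^2$ is rotation invariant and hence diagonal in $\ell$. For $\ell=1$,
\beq\label{l1}
m_i[h_j]=\tfrac12(h_j\nabla h_i-h_i\nabla h_j)+\tfrac16\nabla(h_ih_j)\,,
\eeq
and the two terms contribute $E$ and $E/9$. For $f$ containing only $\ell\ge2$, introduce the symmetric traceless tensor
\[
\beta_{\mu\nu}=(2\nabla_\mu\nabla_\nu-g_{\mu\nu}\Delta)(\Delta+2)^{-1}f\,,\qquad \nabla^\mu\beta_{\mu\nu}=\nabla_\nu f\,.
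\]
Using $\nabla_\mu\nabla_\nu h_i=-g_{\mu\nu}h_i$, one finds that the vector fields $m_i[f]$ and $\beta\cdot\nabla h_i$ have the same divergence, $\nabla f\cdot\nabla h_i$, and opposite curls. They are therefore related by the $L^2$ isometry which reverses the transverse part of a vector field. Since $\sum_i\nabla_\mu h_i\nabla_\nu h_i=g_{\mu\nu}$, an integration by parts gives
\beq\label{beta}
\tfrac34\sum_i\|m_i[f]\|_2^2=\tfrac34\|\beta\|_2^2=B[f]\,.
\eeq
Substitution in (\ref{d1}) proves (\ref{drift}).

To estimate the fluctuations we need the color inequality
\beq\label{color}
|f^Tw|^2\le\frac D{N_c}\|f\|^2|w|^2\,,
\eeq
which holds in two cases. If $f=\ad a$, with $a$ and $w$ possibly complex, it is the B\"ottcher-Wenzel inequality \cite{BW}. This states that $\|[X,X']\|_F^2\le2\|X\|_F^2\|X'\|_F^2$ for the Frobenius norm of complex matrices. If $f=U-1$, the singular values of $f$ are $|z_j-z_k|$, where $z_j$ are the eigenvalues of $V$. Then (\ref{color}) follows from $\sum_{j\ne k}|z_j-z_k|^2\ge N_c\max|z_j-z_k|^2$, a consequence of $|z_j-z_l|^2+|z_l-z_k|^2\ge\frac12|z_j-z_k|^2$.

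Suppose first that $f$ takes values in the Lie algebra and that its $\ell=1$ coefficients are $\sqrt{D/N_c}\,\ad\hat e_j$, the projections of $e_j$ on the algebra. The symmetric term of (\ref{l1}) then drops out of $\Xi$. The fields $h_j\nabla h_i-h_i\nabla h_j$, $i<j$, are orthogonal and have squared norm $2/3$. Thus the $\ell=1$ part contributes
\[
\frac6{N_c}\sum_{i<j}|[\hat e_i,\hat e_j]|^2\le\frac6{N_c}\sum_{i<j}|\hat e_i|^2|\hat e_j|^2\le\frac2{N_c}E^2
\]
to $(3/D)\int d\omega|\Xi|^2$. These three fields are divergence free, and their scalar products with $\nabla h_l$ have degree one. By (\ref{m}) they are orthogonal to the $\ell\ge2$ part of $\Xi$.

In the latter we may replace $m_i$ by $\beta\cdot\nabla h_i$. In a local orthonormal frame put $w_\mu=\sum_i\hat e_i\nabla_\mu h_i$, so that $|w_1|^2+|w_2|^2\le E$. After the replacement
\[
\Xi_1+i\Xi_2=(\beta_{11}+i\beta_{12})^T(w_1-iw_2)\,,
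\]
and (\ref{color}) gives $|\Xi|^2\le DE\|\beta\|^2/(2N_c)$. Together with (\ref{beta}) this yields
\beq\label{Q}
{\cal Q}[f]\equiv\frac2{N_c}E\,B[f]-\frac3D\int d\omega\,|\Xi[f]|^2\ge-\frac2{N_c}E^2\,.
\eeq

The actual field $\delta$ does not lie in the algebra, and it may be of order one on a small area. Let $\alpha_x$ be the projection of $\delta_x$ on the algebra where $\|\delta_x\|\le\V^{1/6}$, and let $\alpha_x=0$ elsewhere. In the first region $\|\delta_x-\alpha_x\|\le C\V^{1/6}\|\delta_x\|$. In the second $\|\delta_x\|^{4/3}\le\V^{-1/9}\|\delta_x\|^2$. Hence
\beq\label{da}
\|\delta-\alpha\|_{4/3}\le C\V^{2/3}\,.
\eeq
In particular the $\ell=1$ coefficients of $\alpha$ have the required values up to $O(\V^{2/3})$, so $\alpha$ obeys (\ref{Q}) up to $O(E\V^{7/6})$.

Now keep $E$ and $\hat e_i$ fixed, and separate the local parts of $B$ and of (\ref{m}):
\[
{\cal Q}[f]=\int d\omega\Big[\frac3{N_c}E\|f\|^2-\frac3D\sum_\mu|f^Tw_\mu|^2\Big]+{\cal R}(f,f)\,.
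\]
Every term of the symmetric form ${\cal R}$ contains $\nabla\Delta^{-1}$ or a multiplier of order $\ell^{-2}$. Therefore $|{\cal R}(f,f')|\le CE\|f\|_{4/3}\|f'\|_2$, and by (\ref{da}) ${\cal R}$ changes by $O(E\V^{7/6})$ when $\alpha$ is replaced by $\delta$. The same is true of the local term in the first region. In the second region the local term vanishes for $\alpha$ and is non-negative for $\delta$, by the second case of (\ref{color}). Thus ${\cal Q}[\delta]\ge-2E^2/N_c-CE\V^{7/6}$, which proves (\ref{noise}).

\section{Propagation towards short distances}

The source $B$ in (\ref{drift}) can be expressed through $E$ at other positions and resolutions. The pairs $(b,R)$ form the hyperbolic space $H_3$, on which M\"obius transformations act as isometries; see \cite{CCP} for its use in BFKL theory. Let $\bar E(\rho)$ be the mean of $E$ over the hyperbolic sphere of radius $\rho$ around $(b,R)$. Then
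\beq\label{H3}
B-\tfrac16E=4\ln2\;E+2\int_0^\infty d\rho\,\coth\rho\,\Big[\bar E(\rho)-\frac\rho{\sinh\rho}E\Big]\,.
\eeq

To see this, note that $E=-3\int d\omega_xd\omega_y\,h_i(x)h_i(y)\,n_{xy}$ is linear in $n$. The left side of (\ref{H3}) is its BFKL derivative: with $\Cas_z$ replaced by $N_c$, the calculation leading to (\ref{drift}) has no remainder. We use Lipatov's result \cite{Lip} that the conformal eigenfunctions with ${\rm Re}\,\gamma=\frac12$ diagonalize the BFKL operator and are complete in $L^2(d^2xd^2y/|x-y|^4)$. This space contains $n_{xy}$ for any field that is smooth on the sphere.

Eigenfunctions with nonzero conformal spin have no rotation invariant component and give $E=0$. Those with zero spin are $(|x-y|/|x-w||y-w|)^{2\gamma}$, with eigenvalue $\chi(\gamma)$. For them $E\propto[R/(R^2+(b-w)^2)]^{2\gamma}$, an eigenfunction of the Laplacian on $H_3$. Hence $\bar E(\rho)=\varphi_\gamma(\rho)E$, where $\varphi_\gamma=\sinh[(2\gamma-1)\rho]/[(2\gamma-1)\sinh\rho]$. Equation (\ref{H3}) thus reduces to
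\[
2\int_0^\infty d\rho\,\coth\rho\,(\varphi_\gamma-\varphi_{1/2})=2\int_0^\infty d\rho\,\frac{\cosh[(2\gamma-1)\rho]-1}{\sinh\rho}=\chi(\gamma)-4\ln2\,,
\]
which is verified by integrating by parts and expanding $1/\sinh\rho$.

Both sides of (\ref{H3}) are linear combinations of the $E_\ell$, and for $\ell\ge2$ the integrand is non-negative. Restricting the integral to $\eta<\rho<1/\eta$ therefore gives a lower bound on $B-E/6$, up to a term $o(1)E$ as $\eta\to0$. This bound holds for any field, smooth or not.

To control typical fields we follow a negative moment, a device familiar from the theory of stochastic flows \cite{BS}. Since $E$ can vanish accidentally, we use
\beq
X=E+\V^3\,,\qquad \V^3\le X\le2\V\,.
\eeq
Applying (\ref{lang}) and (\ref{cas}) to $\V=1-\|\int d\omega\,U\|^2$ gives $|L\V|\le CW$ and $\Gamma(\V)\le C\V$. Then $\Gamma(\V^3)\le C\V^2X$ and $\Gamma(E)\le C\V X$, so that $\Gamma(X)\le\Gamma(E)+C\V^{3/2}X$. For $0<\theta<1$, It\^o's formula and Eqs.~(\ref{drift}), (\ref{noise}) imply
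\beq\label{neg}
LX^{-\theta}\le-\theta X^{-\theta-1}\Big[B-\frac E6-\frac{1+\theta}{N_c}(B+E)-C\V^{1/6}W\Big]\,.
\eeq

The last term is sensitive to short distances, but only logarithmically. Put $H=\int d\omega_xd\omega_y\,n_{xy}/d_{xy}^{5/2}$ and $\Lambda=\ln(e+H)$. Splitting $W$ at $d_{xy}^{1/2}=\V/(1+H)$ gives $W\le C\V\,[1+\ln((1+H)/\V)]$. By Young's inequality,
\beq
C\V^{1/6}W\le C'\V^{13/12}\Lambda\le\eta\,(B+E)+C_\eta\V^6\Lambda^{60}\,.
\eeq
Note that $X^{-\theta-1}\V^6\le1$. In plane coordinates the Cauchy-Schwarz inequality gives $\langle H\rangle\le CR^{1/2}\int d^2r\,N_G/r^{5/2}$. By (\ref{upper}), $\langle\Lambda^{60}\rangle\le C(1+t)^{60}$ for bounded $R$.

We now insert the truncated form of (\ref{H3}) in (\ref{neg}). Over a hyperbolic distance $\rho$ the measure $d\omega$, and with it $\V$, changes at most by a factor $e^{2\rho}$. So $\bar E$ may be replaced by $\bar X$ with an error $O(\V^3)$, which is absorbed in the same way. Define
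\beq
\E(s,t)=\langle X^{-\theta}\rangle^{-1/\theta}\,,\qquad s=\ln(1/R^2)\,,
\eeq
which does not depend on $b$. If primes refer to another point of $H_3$, H\"older's inequality gives $\langle X^{-\theta-1}X'\rangle\ge\E^{-\theta-1}\E'$. Averaging (\ref{neg}), we arrive at
\beq\label{kpp}
\partial_t\E(s)\ge\int J(d\sigma)\,\E(s+\sigma)-c\,\E(s)-C(1+t)^{60}\E^{1+\theta}(s)
\eeq
for $s$ bounded from below. Here $J$ is a finite positive measure with compact support. The eigenvalue of the linear part, $\lambda(\gamma)=\int J(d\sigma)e^{-\gamma\sigma}-c$, satisfies
\[
\lambda(\gamma)\to\Big(1-\frac1{N_c}\Big)\Big(\chi(\gamma)+\frac16\Big)-\frac16-\frac1{N_c}=\chi_{N_c}(\gamma)\qquad(\theta,\eta\to0)\,,
\]
locally uniformly in $0<\gamma<1$. Thus the hierarchy implies a {\it closed inequality} at finite $N_c$, of the Fisher-KPP type known from the BK equation \cite{MP}.

It can be treated by the method of compactly supported subsolutions \cite{AW}. Fix $0<v<v_{N_c}$ and choose $\theta\le\theta_0/3$ and $\eta$ so small that the convex function $\lambda(\gamma)-v\gamma$ has a positive minimum $2\mu$. Let $\gamma$ be the position of this minimum, so that $\lambda'(\gamma)=v$. Put
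\[
\Psi=\epsilon\,e^{-\gamma(s-vt)}g\Big(\frac{s-vt}{l}\Big)\,,\qquad g(u)=\max(1-u^2,0)^3\,.
\]
Expand $g$ to second order in $\sigma/l$. The first order term cancels against the time derivative. The remainder is at least $-C\Psi/l^2$, because $g''<0$ only for $u^2<1/5$. For large $l$ we get
\[
\int J(d\sigma)\Psi(s+\sigma)-c\Psi-\partial_t\Psi\ge\mu\Psi\,.
\]
Let $\epsilon$ be a small multiple of $T^{-60/\theta}$. Then $\Psi$ satisfies the reverse of (\ref{kpp}) for $t\le T$. Assumption (ii) and Jensen's inequality bound $\E(s,0)$ from below on $|s|\le l$, so $\Psi\le\E$ initially. Wherever $\Psi>\E$, the difference grows at a rate at most $C\sup_s(\Psi-\E)$, and Gronwall's lemma shows that $\Psi\le\E$ up to $t=T$. Since $T$ is arbitrary,
\beq\label{seed}
\langle\V^{-\theta}\rangle\le C(1+t)^{60}\qquad\mbox{at}\quad R^2=e^{-vt}\,.
\eeq
At exponentially short distances the {\it typical} field is therefore at least an inverse power of the rapidity.

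\section{Onset of the black disc regime}

We now show that fields of this size produce complete saturation at slightly larger distances. Fix $0<v<v'<v_{N_c}$ and let $T\le t\le T+1$. Take an integer $\Omega$ with $\ln\Omega\simeq T^{2/3}$, and an integer $j_*\simeq T^{1/4}$. Divide a square of side $a_0=e^{-v(T+1)/2}$ into nested squares of sides $a_j=a_0\Omega^{-3j}$, $0\le j\le j_*$. Note that $\ln(a_0/a_{j_*})=o(T)$.

Let $u_j(z)$ be the variance of $U$ in the square of level $j$ containing $z$, that is, the mean of $n_{xy}$ over this square. Double brackets and probabilities will refer to the target ensemble together with a uniform choice of $z$ in the largest square.

Apply (\ref{seed}) with speed $v'$. The mean of $\V(b,R)$ over $b$ in a square of level $j$ is at most $u_j+CR/a_j$, and $R/a_j$ is exponentially small. By the inequalities of Jensen and Markov there is a fixed power $\varepsilon=T^{-m}$ such that
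\beq\label{p1}
{\rm Prob}(u_j<\varepsilon)\le1/T\,.
\eeq
Moreover, $u_j$ seldom drops from one level to the next. The ratio $\varrho_j=(u_{j+1}+\varepsilon)/(u_j+\varepsilon)$ has mean at most one, since the variance in a square is at least the mean variance of its parts. Therefore $\sum_j\langle\!\langle\varrho_j-1-\ln\varrho_j\rangle\!\rangle\le\ln(1+1/\varepsilon)$, which implies
\beq\label{p2}
\sum_{j<j_*}{\rm Prob}(\varrho_j<\tfrac12)\le C\ln T\,.
\eeq

Consider a square $Q$ of level $j<j_*$. Put $R_i=a_j/\Omega^i$ and $P_i(r)=e^{-r^2/R_i^2}$ for $i=1,2$, and define
\beq
Z=Z_1+Z_2\,,\qquad Z_i=\frac1{a_j^2}\int_{Q\times Q}d^2x\,d^2y\,\frac{P_i(x-y)}{(x-y)^2}\,n_{xy}\,.
\eeq
The kernel $P_i(x-y)-P_i(x-z)P_i(y-z)$ is positive semidefinite, being a Schur complement of a positive definite kernel. Hence (\ref{cas}) and (\ref{bal}) give
\beq\label{LZ}
LZ_i\ge\frac1{2\pi a_j^2}\int_Qd^2z\,\Big\|\Pi_z\int_Qd^2x\,\frac{P_i(x-z)}{(x-z)^2}(U_x-U_z)\Big\|^2\,.
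\eeq
The difference of the two inner integrals involves the smeared Wilson line
\beq
M_j(z)=\frac1{2\pi\ln\Omega}\int d^2x\,\frac{P_1(x-z)-P_2(x-z)}{(x-z)^2}\,U_x\,.
\eeq
Its weight is a normalized mixture of Gaussians with widths between $R_2$ and $R_1$. Restricting this integral to $Q$ changes it by $O(1/\Omega)$ on average over $z\in Q$. Also, $M_j$ is constant up to $O(1/\Omega)$ on each square of level $j+1$.

On such a square, the mean of $(U_z,M)^2$ for a constant matrix $M$ is at most $\|M\|^2$ times the Hilbert-Schmidt norm of the kernel $S_{xy}=(U_x,U_y)$. Since $n_{xy}\le\frac43$, we have $|S_{xy}|^2\le1-\frac23n_{xy}$, and this norm is at most $1-u_{j+1}/3$. The mean of $\|\Pi_zM\|^2$ is thus at least $\|M\|^2u_{j+1}/3$. We conclude from (\ref{LZ}) that
\beq\label{prod}
\frac1{a_j^2}\int_Qd^2z\,\|M_j\|^2u_{j+1}\le\frac{C\,LZ}{\ln^2\Omega}+\frac C\Omega\,.
\eeq
In other words, a field that is not yet black drives a rapid growth of $Z$.

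Such growth cannot last. Choose $\kappa$ large. The part of $Z$ with $|x-y|>e^{-\kappa T}$ is at most $CTu_j$, and by (\ref{upper}) the rest has mean $O(e^{-T})$. So $\langle Z\rangle\le CT$, and $Z+\varepsilon\le CT(u_j+\varepsilon)$ except with exponentially small probability.

The fluctuations of $Z$ are negligible. The coefficient of $d\xi(z)$ in $dn_{xy}$ is bounded by $C|K_{xz}-K_{yz}|=C|x-y|/(|x-z||y-z|)$. The coefficient in $dZ$ is then at most $CR_1\ln\Omega/(a_j^2+z^2)$, with $z$ measured from the center of $Q$. Hence $\Gamma(Z)\le C/\Omega$, and It\^o's formula for $\ln(Z+\varepsilon)$ gives
\[
\int_T^{T+1}dt\,\Big\langle\frac{LZ}{Z+\varepsilon}\Big\rangle\le\ln\frac{CT}\varepsilon+\frac C{\Omega\varepsilon^2}\le C\ln T\,.
\]
Combining this with (\ref{prod}), we find
\beq
\int_T^{T+1}dt\,\Big\langle\!\!\Big\langle\|M_j\|^2\frac{u_{j+1}}{u_j+\varepsilon}\Big\rangle\!\!\Big\rangle\le CT^{-1/3}\ln T\,.
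\eeq
The ratio in the brackets is at least $\frac14$ outside the events in (\ref{p1}) and (\ref{p2}), and $\|M_j\|\le1$. Averaging over the levels therefore gives
\beq
\frac1{j_*}\sum_{j<j_*}\int_T^{T+1}dt\,\langle\!\langle\|M_j\|^2\rangle\!\rangle\le C\big(T^{-1/3}+T^{-1/4}\big)\ln T\le CT^{-1/5}\,.
\eeq
On the other hand, $\langle\|M_j\|^2\rangle\ge\int F_t(d^2q)\,e^{-q^2R_1^2/2}\ge\frac12F_t(q^2\le e^{vt})$. This proves the first inequality in (\ref{main}). The second follows from the first, taken at speed $v'$, because $1-N_G=\int F_t(d^2q)J_0(qr)$ and $|J_0(x)|\le Cx^{-1/2}$.

For the quark dipole, construct $Z$ and $M_0$ from $V_x$ and keep the adjoint $u_1$. The kernel $S_{xy}=\tr V_x^\dagger V_y/N_c$ obeys $|S_{xy}|^2=1-Dn_{xy}/N_c^2\le1-\frac23n_{xy}$, so (\ref{prod}) is unchanged. Since $\int dt\,\langle LZ\rangle\le CT$, we get $\int dt\,\langle\!\langle\|M_0\|^2u_1\rangle\!\rangle\le CT^{-1/3}$. Now $1-u_1$ is the squared norm of the mean of $U$ over a square of side $a_1$. The gluon result at speed $v'$ shows that $\int dt\,\langle1-u_1\rangle\le CT^{-1/5}$. Hence $\int dt\,\langle\|M_0\|^2\rangle\le CT^{-1/5}$, and (\ref{main}) follows as before.

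\section{Inclusive gluon production}

As in \cite{Tuchin}, we model the projectile by a $q\bar q$ pair of size $x_{01}$ and the target by a uniform disc of area $S_\perp$. For a forward gluon the evolution is contained in the target. The cross section then depends only on $N_G$, at any $N_c$ \cite{KT,incl}. It is given by Eq.~(1) of \cite{Tuchin} with each Glauber exponential replaced by $1-N_G$. In momentum space,
\beq\label{kt}
\frac{d\sigma}{d^2k\,dy}=\frac{2\as C_F}{\pi^2}\,S_\perp\int F_t(d^2q)\,\frac{q^2}{k^2(k-q)^2}\,\Big[1-\cos\big((k-q)\cdot x_{01}\big)\Big]\,.
\eeq

Integrate over $1/x_{01}^2<k^2<e^{vt}$ with $0<v<v_{N_c}$. If $q^2>4e^{vt}$, then $q^2/(k-q)^2=1+O(k/q)$ and the cosine gives a bounded contribution. The integral over $k$ equals $\pi vt+O(1)$ in this case. For smaller $q$ it is $O(t)$, since the regions $k\ll q$ and $|k-q|\ll q$ each give a single logarithm. By (\ref{main}), taken at a slightly larger speed, these $q$ have weight $O(t^{-1/5})$. After averaging over a unit bin in $t$,
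\beq\label{yield}
\frac{d\sigma}{dy}\Big|_{x_{01}^{-2}<k^2<e^{vt}}=\frac{2\as C_F}\pi\,S_\perp\,vt\,\big[1+O(t^{-1/5})\big]\,.
\eeq

The target enters the leading term only through its area. Treating the proton target in the same way, and taking $S_\perp^A=A^{2/3}S_\perp^p$, we obtain for the nuclear modification factor of this yield
\beq
R_{pA}=\frac{d\sigma^{pA}/dy}{A\,d\sigma^{pp}/dy}=A^{-1/3}\big[1+O(t^{-1/5})\big]\,.
\eeq
By subtraction the same holds in any window $e^{v_1t}<k^2<e^{v_2t}$ with $0<v_1<v_2<v_{N_c}$. This is the suppression expected from the large-$N_c$ analysis \cite{supp} when both targets are saturated. We have derived it here for three colors, for $k^2$ up to $\exp(2.6\,\as N_cY/\pi)$.

\section{Future perspectives}

We have shown that the power-like growth of the saturation scale, and the suppression of forward gluons which follows from it, are properties of the full JIMWLK equation. For $N_c=3$ the saturation exponent lies between $2.6$ and $4.89$ in units of $\as N_c/\pi$, and the interval closes as $N_c\to\infty$.

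We do not expect (\ref{vN}) to be sharp at $N_c=3$, where the lattice results \cite{num} are much closer to BK. The inequality (\ref{color}) is saturated by fields confined to an $SU(2)$ subgroup. Showing that such fields are rare would improve the bound. Our estimates are asymptotic and do not locate the onset of suppression at RHIC or LHC energies. It remains to remove the average over the rapidity bin, to include the running of the coupling, and to treat the higher correlators which enter heavy quark and double gluon production.

\begin{thebibliography}{99}
\bibitem{Tuchin} K.~Tuchin, arXiv:hep-ph/0609258.
\bibitem{KT} Yu.V.~Kovchegov and K.~Tuchin, Phys. Rev. D 65 (2002) 074026.
\bibitem{BK} I.~Balitsky, Nucl. Phys. B 463 (1996) 99; Yu.V.~Kovchegov, Phys. Rev. D 60 (1999) 034008; Phys. Rev. D 61 (2000) 074018.
\bibitem{supp} D.~Kharzeev, E.~Levin and L.~McLerran, Phys. Lett. B 561 (2003) 93; D.~Kharzeev, Yu.V.~Kovchegov and K.~Tuchin, arXiv:hep-ph/0307037; E.~Iancu, K.~Itakura and D.N.~Triantafyllopoulos, arXiv:hep-ph/0403103.
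\bibitem{IIM} E.~Iancu, K.~Itakura and L.~McLerran, arXiv:hep-ph/0203137; A.H.~Mueller and D.N.~Triantafyllopoulos, Nucl. Phys. B 640 (2002) 331.
\bibitem{MP} S.~Munier and R.~Peschanski, Phys. Rev. Lett. 91 (2003) 232001.
\bibitem{JIMWLK} J.~Jalilian-Marian, A.~Kovner, A.~Leonidov and H.~Weigert, Phys. Rev. D 59 (1999) 014014; E.~Iancu, A.~Leonidov and L.~McLerran, Nucl. Phys. A 692 (2001) 583; H.~Weigert, Nucl. Phys. A 703 (2002) 823.
\bibitem{Iancu} E.~Iancu, arXiv:2611.07842.
\bibitem{num} K.~Rummukainen and H.~Weigert, arXiv:hep-ph/0309306; Yu.V.~Kovchegov, J.~Kuokkanen, K.~Rummukainen and H.~Weigert, arXiv:0812.3238.
\bibitem{GA} E.~Iancu and D.N.~Triantafyllopoulos, arXiv:1112.1104.
\bibitem{LT} T.~Lappi and D.N.~Triantafyllopoulos, arXiv:2604.26123.
\bibitem{Levin} E.~Levin, arXiv:2301.09337.
\bibitem{MV} L.~McLerran and R.~Venugopalan, Phys. Rev. D 49 (1994) 2233.
\bibitem{Lang} J.-P.~Blaizot, E.~Iancu and H.~Weigert, Nucl. Phys. A 713 (2003) 441; T.~Lappi and H.~M\"antysaari, arXiv:1212.4825, Eq.~(18).
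\bibitem{HU} H.~Weigert, arXiv:hep-ph/0312050; Y.~Hatta and T.~Ueda, arXiv:1304.6930.
\bibitem{BW} A.~B\"ottcher and D.~Wenzel, Linear Algebra Appl. 429 (2008) 1864.
\bibitem{CCP} R.C.~Brower, M.J.~Strassler and C.-I~Tan, arXiv:0710.4378; L.~Cornalba, M.S.~Costa and J.~Penedones, arXiv:0801.3002.
\bibitem{Lip} L.N.~Lipatov, Sov. Phys. JETP 63 (1986) 904.
\bibitem{BS} P.H.~Baxendale and D.W.~Stroock, Probab. Theory Relat. Fields 80 (1988) 169.
\bibitem{AW} D.G.~Aronson and H.F.~Weinberger, Adv. Math. 30 (1978) 33.
\bibitem{incl} J.-P.~Blaizot, F.~Gelis and R.~Venugopalan, Nucl. Phys. A 743 (2004) 13; C.~Marquet, Nucl. Phys. B 705 (2005) 319.
\end{thebibliography}

\end{document}
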